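\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\newcommand{\tn}{\tilde{n}}
\newcommand{\ts}{\tilde{s}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\para}[1]{\smallskip\par\noindent\textbf{#1.}}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{OPT}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}

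\title{One-Round Locally Private $k$-Means from Noisy Cell Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of \citet{CGKM21} that $k$-means can be
approximated in the one-round local model of differential privacy (DP) with
$1+\alpha$ times any non-private ratio and with additive error
$k^{O_\alpha(1)}\sqrt{nd}\,\polylog(n)/\eps$. Earlier proofs solve a randomly
projected instance, and rely on the theorem of \citet{MMR19} that the projection
preserves the cost of every clustering. We use the projection only to put the
users into groups, and cluster the noisy group means in the original space. It
then suffices to follow one optimal solution through the projection, which takes
an elementary calculation. The proof is self-contained.
\end{abstract}

\section{Introduction}

Differential privacy (DP) \citep{DMNS06} limits what the result of a data
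analysis can reveal about any one person. In its \emph{local} model, users trust
nobody with their data and randomize it before sending it. A local protocol is
easiest to run when it has \emph{one round}, so that each user sends a single
message and leaves.

Clustering with the $k$-means objective has been a standard test case for private
algorithms. Privacy forces an additive error, but \citet{GKM20} showed that a
trusted curator can keep the multiplicative error arbitrarily close to that of any
non-private algorithm. In the local model, \citet{NS18}, \citet{KS18} and
\citet{Stemmer20} gave interactive protocols, and the last of these papers showed
that the additive error must be $\Omega(\sqrt n)$.

\citet{CGKM21} obtained nearly the non-private ratio in a single round. They build
a tree of efficiently decodable lattice nets, choose the number of nodes to expand
at each level from a running lower bound on the optimum, and show by optimal
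transport that the leaves form a coreset. Two other routes to such a guarantee are
known. \citet{CJN22} select grid points by greedy covering, under
$(\eps,\delta)$-DP. \citet{DHS24} make the Mettu--Plaxton algorithm private,
improve its ratio by opening extra centers, and decompose the clusters into sets
fixed in advance.

All three arguments cluster the data in $O_\alpha(\log k)$ random dimensions and
then lift the resulting partition. That partition depends on the projection. For
this reason all three invoke a substantial theorem of \citet{MMR19}, by which the
projection preserves the costs of \emph{all} partitions into $k$ parts at once.
How much of this machinery does the result require?

\subsection{Our Contributions}

We prove the main theorem of \citet{CGKM21} using none of these tools.

\begin{theorem}\label{thm:main}
Let $\cA$ be a polynomial-time $\kappa$-approximation algorithm for $k$-means,
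private or not, and fix $\alpha\in(0,1]$. There is a one-round $\eps$-DP protocol
in the local model that runs in time $\poly(n,d,k)$ and, given any $n\ge2$ points
$X$ in the unit ball of $\R^d$, outputs $k$ centers $C$ such that, with probability
at least $0.9$,
\[
\cost_X(C)\le\kappa(1+\alpha)\opt_X
 +(2k)^{O(\alpha^{-2}\log(2/\alpha))}\cdot\frac{\sqrt{nd}\,\log^2n}{\eps}.
\]
\end{theorem}

The success probability and the conventions are those of \citet{CGKM21}: shared
randomness is available, $0<\eps\le O(1)$, the ratio $\kappa\ge1$ is a constant,
and the degree of the running time depends on $\alpha$. Like them, we compute with
real numbers. The case $\alpha>1$ follows from $\alpha=1$.

The protocol projects the points with a Gaussian matrix and grows an ordinary
quadtree on the projections, splitting a fixed number of the heaviest cells at each
level. It replaces the users in each leaf by the noisy mean of their
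\emph{original} points, runs $\cA$ on these means, and returns the answer.

What shortens the proof is that $\cA$ never sees the projected points. Replacing
groups by their means lowers the cost of every assignment of groups to centers by
the same amount. So $\cA$ competes with the best such assignment, and we need only
exhibit one that is good. We give each leaf the optimal center that looks nearest
after projection. If this is the wrong center for some point, then the point lies
close to the bisector between the right center and the wrong one, and the mistake
is cheap. This calculation (Lemma~\ref{lem:bisector}) replaces the theorem of
\citet{MMR19}.

Our contribution is this argument; the components of the protocol are known.
Keeping the heaviest cells at each level comes from sparse recovery under earth
mover's distance \citep{IP11}. \citet{GHK23} used that rule with noisy counts in the
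plane, and Lemma~\ref{lem:tree} is a version of their analysis for squared
distances. Summarizing groups by counts and sums is classical \citep{ZRL96}.
\citet{CGKM21} themselves cluster noisy node means in their experiments, without a
guarantee. \citet{AACH26} analyze a summary by noisy means, in the spirit of
Lemma~\ref{lem:means}, for a continual-release algorithm whose ratio is about
$4\kappa+1$ and which also uses \citet{MMR19}. Lemma~\ref{lem:bisector} is related
to analyses of nearest-neighbor search under random projection
\citep{Kleinberg97,IN07}, and to the use of distances between optimal centers by
\citet{CEMMP15}. Finally, as in \citet{CGKM21}, the summation oracle combines ideas
of \citet{DJW13} and \citet{BNST20}. We prove everything that we use.

\para{Organization}
Section~\ref{sec:prelim} fixes the parameters and states the summation oracle.
Section~\ref{sec:tree} builds the quadtree and shows that its leaves are small.
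Section~\ref{sec:high} gives the protocol and proves Theorem~\ref{thm:main}, and
Section~\ref{sec:conc} concludes. The appendices hold the short proofs of the
preliminaries.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm, $\dist$ for Euclidean distance, and
$\bB^d$ for the closed unit ball. User $i\in[n]$ holds $x_i\in\bB^d$, and $X$ is the
multiset of these points. The parameters throughout are
\[
\gamma=\frac{\alpha}{100},\qquad
m=\left\lceil\frac{4\ln(2k)}{\gamma^2}\right\rceil,\qquad
M=k\left\lceil(9/\gamma)^m\right\rceil,\qquad
T=\left\lceil\log_2(20n\sqrt m)\right\rceil.
\]

\subsection{\texorpdfstring{$k$}{k}-Means and Local Privacy}

Let $\cost_X(C)=\sum_{x\in X}\dist(x,C)^2$, and let $\opt_X$ be its minimum over
sets $C$ of at most $k$ centers. Adding centers cannot raise the cost, and neither
can moving a center to its nearest point in $\bB^d$. We therefore allow fewer than
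$k$ centers, and assume that optimal centers and those returned by $\cA$ lie in
$\bB^d$.

A one-round local protocol has a randomized \emph{encoder}, which each user applies
to their own point, and a \emph{decoder}, which receives the resulting messages. It
is $\eps$-DP if, for every value of the shared randomness, changing a user's point
changes the probability of each message of that user by a factor of at most
$e^\eps$.

\subsection{Gaussian Projections}

Let $G$ be a shared $m\times d$ matrix with independent $N(0,1/m)$ entries. For a
fixed vector $z$, the coordinates of $Gz$ are independent $N(0,\|z\|^2/m)$
variables, so $\E\|Gz\|^2=\|z\|^2$. If $z\perp u$, then $Gz$ and $Gu$ are
independent. We also need three standard estimates, proved in
Appendix~\ref{app:fact}.

\begin{fact}\label{fact:gauss}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)},nosep]
\item For every unit vector $u$, we have $\Pr[\|Gu\|<1/2]\le e^{-m/5}$.
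\item Any $k$ or fewer centered Gaussians $Z_j$ of variance at most $\sigma^2$,
independent or not, satisfy $\E\max_jZ_j^2\le4\sigma^2\ln(2k)$.
\item A ball of radius $r$ in $\R^m$ has volume at most $(r\sqrt{2\pi e/m})^m$.
\end{enumerate}
\end{fact}

\subsection{Cells and Summation Oracles}

Let $K=[-10\sqrt n,10\sqrt n)^m$. The \emph{position} of user $i$ is $p_i=Gx_i$ if
this point is in $K$, and $p_i=0$ otherwise. Halving all sides $t$ times cuts $K$
into $2^{mt}$ half-open cubes, the \emph{cells} of level $t$. They have diameter
$\rho_t=20\sqrt{nm}\cdot2^{-t}$, so $\rho_T\le1/\sqrt n$. The \emph{count} and the
\emph{sum} of a cell $Q$ are
\[
n_Q=|\{i:p_i\in Q\}|,\qquad s_Q=\sum_{i:\,p_i\in Q}x_i\in\R^d.
\]
A \emph{summation oracle} gives an estimate $(\tn_Q,\ts_Q)\in\R^{1+d}$ for each cell
of level $1,\dots,T$. Its \emph{error} at $Q$ is
$\eta_Q=\|(\tn_Q,\ts_Q)-(n_Q,s_Q)\|$. The next lemma is proved in
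Appendix~\ref{app:oracle}.

\begin{lemma}\label{lem:oracle}
For every fixed $G$, there is a one-round $\eps$-DP local protocol that provides a
summation oracle with $\E\,\eta_Q=O(T\sqrt{nd}/\eps)$ for every cell $Q$. The
families of estimates for the $T$ levels are mutually independent. Encoding and
answering a query take time $\poly(n,d,m,T)$.
\end{lemma}

\section{Quadtrees}\label{sec:tree}

This section is deterministic: it applies to any $G$ and any summation oracle.

\subsection{Building the Quadtree}

Define the \emph{weight} and the \emph{noisy mean} of a cell by
\[
w_Q=1+\lfloor\max\{\tn_Q,\|\ts_Q\|\}\rfloor,\qquad y_Q=\ts_Q/w_Q.
\]
Then $w_Q$ is a positive integer and $y_Q\in\bB^d$. Since
$n_Q=\max\{n_Q,\|s_Q\|\}$, we have $|w_Q-n_Q|\le1+\eta_Q$, and so
\begin{equation}\label{eq:cell}
|w_Q-n_Q|+2\|w_Qy_Q-s_Q\|\le1+3\eta_Q.
\end{equation}

Let $\cT_1$ consist of all cells of level $1$. For $t=1,\dots,T-1$, \emph{split} the
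$M$ cells of largest weight in $\cT_t$, and let $\cT_{t+1}$ consist of their subcells
of level $t+1$. Ties are broken in a fixed order, and if $|\cT_t|\le M$ then all its
cells are split. Thus $|\cT_t|\le2^mM$ for every $t$.

The cells of $\cT_1\cup\dots\cup\cT_T$ that are not split are the \emph{leaves}.
They form a partition $\cL$ of $K$, and we write $Q(i)$ for the leaf containing
$p_i$. The noise enters our analysis only through the \emph{total error}
\[
\Delta=\sum_{t=1}^T\Delta_t,\qquad\text{where}\quad
\Delta_t=\sum_{Q\in\cT_t}(1+3\eta_Q).
\]

\subsection{Diameters of the Leaves}

Few cells of a level can be near any $k$ given points, and the heaviest cells hold
at least as much weight as those do. This forces the leaves to be small on average.
Put $\delta_i=\min\{1,\diam Q(i)\}$.

\begin{lemma}\label{lem:tree}
For every nonempty set $P\subset\R^m$ of at most $k$ points,
\[
\sum_i\delta_i^2\le\frac43\gamma^2\sum_i\dist(p_i,P)^2+\Delta+1.
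\]
\end{lemma}

\begin{proof}
Fix $t<T$, and call a cell of level $t$ \emph{near} if its distance from $P$ is at
most $\rho_t/\gamma$. The near cells are disjoint, each has volume
$(\rho_t/\sqrt m)^m$, and each lies in a ball of radius $2\rho_t/\gamma$ around a
point of $P$. By Fact~\ref{fact:gauss}(c), there are at most
$k(2\sqrt{2\pi e}/\gamma)^m\le M$ of them.

Let $\cL_t$ be the leaves in $\cT_t$, and let $\cF_t$ be the cells of $\cT_t$ that
are not near. We get $\cL_t$ from $\cT_t$ by removing the $M$ heaviest cells (or all
cells), and $\cF_t$ by removing at most $M$ cells. Hence
$\sum_{\cL_t}w_Q\le\sum_{\cF_t}w_Q$. Applying \eqref{eq:cell} to the cells that occur
on only one side gives
\[
\sum_{Q\in\cL_t}n_Q\le\sum_{Q\in\cF_t}n_Q+\Delta_t
\le|\{i:\rho_t<\gamma\dist(p_i,P)\}|+\Delta_t.
\]
Multiply by $\min\{1,\rho_t^2\}$ and sum over $t<T$. The error terms contribute at
most $\Delta$. User $i$ contributes to the right side at most the sum of those
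$\rho_t^2$ that are below $\gamma^2\dist(p_i,P)^2$. This is a geometric series with
ratio $1/4$, so it is at most $\frac43\gamma^2\dist(p_i,P)^2$. Finally, the leaves of
level $T$ add at most $n\rho_T^2\le1$ to $\sum_i\delta_i^2$.
\end{proof}

\section{From Leaves to Centers}\label{sec:high}

Algorithm~\ref{alg:main} is the whole protocol. The test in Step~3 serves only to
bound the running time.

\begin{algorithm}[ht]
\caption{Encoding and Decoding for $k$-Means.}\label{alg:main}
\textbf{Encoder:} User $i$ computes $p_i$ and sends the message that the summation
oracle requires.

\textbf{Decoder:}
\begin{enumerate}[nosep]
\item Build the quadtree of Section~\ref{sec:tree}.
\item Let $Y$ be the multiset in $\bB^d$ in which each leaf $Q$ contributes $y_Q$
with multiplicity $w_Q$.
\item If $\sum_{Q\in\cL}w_Q>2n$, return $C=\{0\}$. Otherwise return $C=\cA(Y)$.
\end{enumerate}
\end{algorithm}

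We first state its guarantee for an arbitrary oracle.

\begin{theorem}\label{thm:generic}
With any randomized summation oracle, the output of Algorithm~\ref{alg:main}
satisfies
\[
\cost_X(C)\le\kappa(1+\alpha)\opt_X+O(\kappa/\alpha)\cdot(1+\E\Delta)
\]
with probability at least $0.93$.
\end{theorem}

The proof has two steps. The first shows that the output competes with every way of
assigning whole leaves to $k$ centers. For a map $\phi:\cL\to\bB^d$, let
\[
\cost_X(\phi)=\sum_i\|x_i-\phi(Q(i))\|^2,\qquad
\cost_Y(\phi)=\sum_{Q\in\cL}w_Q\|y_Q-\phi(Q)\|^2.
\]

\begin{lemma}\label{lem:means}
If $\phi:\cL\to\bB^d$ takes at most $k$ values, then
$\cost_X(C)\le\kappa(\cost_X(\phi)+2\Delta)$.
\end{lemma}

\begin{proof}
If $\sum_{\cL}w_Q>2n$, then \eqref{eq:cell} gives $\Delta>n\ge\cost_X(\{0\})$. So
assume that $C=\cA(Y)$. Let $W=\sum_i\|x_i\|^2-\sum_{\cL}w_Q\|y_Q\|^2$. For every map
$\psi:\cL\to\bB^d$, expanding the squares and using \eqref{eq:cell} gives
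\begin{align*}
&|\cost_X(\psi)-\cost_Y(\psi)-W|\\
&\qquad=\Bigl|\sum_{Q\in\cL}\bigl((n_Q-w_Q)\|\psi(Q)\|^2
 -2\ip{s_Q-w_Qy_Q}{\psi(Q)}\bigr)\Bigr|\le\Delta.
\end{align*}
We use this three times. The map $\psi(Q)=y_Q$ has $\cost_Y(\psi)=0$, which shows
that $W+\Delta\ge0$. The map sending $Q$ to the center of $C$ nearest to $y_Q$ gives
the first inequality below, and $\psi=\phi$ gives the last:
\[
\cost_X(C)\le\cost_Y(C)+W+\Delta
\le\kappa\bigl(\cost_Y(\phi)+W+\Delta\bigr)
\le\kappa\bigl(\cost_X(\phi)+2\Delta\bigr).
\]
The middle inequality holds because $\cost_Y(C)\le\kappa\opt_Y\le\kappa\cost_Y(\phi)$,
while $W+\Delta\ge0$ and $\kappa\ge1$.
\end{proof}

The second step will supply a good $\phi$. Fix an optimal set $C^*$ of centers for
$X$, independently of $G$. Let $a_i\in C^*$ be nearest to $x_i$ and put
$r_i=\|x_i-a_i\|$, so that $\sum_ir_i^2=\opt_X$. We show that a rough knowledge of
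$Gx_i$ is enough to pick a center of $C^*$ that is almost as good as $a_i$.

\begin{lemma}\label{lem:bisector}
There are random variables $\xi_i\ge0$, determined by $G$, with
$\E\,\xi_i^2\le\gamma^2r_i^2$, such that the following holds with probability at
least $0.99$. For all $i\in[n]$, $q\in\R^m$ and $c\in C^*$,
\[
\|q-Gc\|\le\|q-Ga_i\|\quad\Longrightarrow\quad
\|x_i-c\|\le r_i+4\bigl(\|q-Gx_i\|+\xi_i\bigr).
\]
\end{lemma}

\begin{proof}
The event we need is that $\|G(c-c')\|\ge\|c-c'\|/2$ for all $c,c'\in C^*$. By
Fact~\ref{fact:gauss}(a), it fails with probability at most $k^2e^{-m/5}\le0.01$.

The implication is trivial for $c=a_i$, so fix $i$ and $c\ne a_i$. Let
$D=\|c-a_i\|$, $u=(c-a_i)/D$ and $\mu=(a_i+c)/2$, and write
\[
\mu-x_i=hu-z\qquad\text{with }h\in\R\text{ and }z\perp u.
\]
As $\mu-a_i$ is parallel to $u$, the vector $z$ is the component of $x_i-a_i$
orthogonal to $u$, so $\|z\|\le r_i$. Also $\|x_i-c\|^2-r_i^2=2Dh$, so $h\ge0$; it is
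the distance from $x_i$ to the bisector of $a_i$ and $c$. Dividing this identity by
$\|x_i-c\|+r_i\ge D$ gives
\begin{equation}\label{eq:regret}
\|x_i-c\|-r_i\le2h.
\end{equation}

Let $\nu=Gu/\|Gu\|$ and $\xi_{i,c}=\ip{Gz}{\nu}$. Since $Gz$ is independent of $\nu$,
the variable $\xi_{i,c}$ has distribution $N(0,\|z\|^2/m)$. Let
$\xi_i=\max_{c\ne a_i}|\xi_{i,c}|$, with $\xi_i=0$ if $C^*=\{a_i\}$. By
Fact~\ref{fact:gauss}(b), $\E\,\xi_i^2\le4\ln(2k)\,r_i^2/m\le\gamma^2r_i^2$.

Now suppose that the event holds and that $\|q-Gc\|\le\|q-Ga_i\|$. The latter says
exactly that $\ip{G\mu-q}{\nu}\le0$. Since $h\,Gu=G\mu-Gx_i+Gz$, we get
\[
\frac h2\le h\|Gu\|=\ip{G\mu-q}{\nu}+\ip{q-Gx_i}{\nu}+\ip{Gz}{\nu}
\le\|q-Gx_i\|+\xi_i.
\]
Together with \eqref{eq:regret}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Consider the nonnegative random variable
\[
Z=\frac43\gamma^2\sum_i\|G(x_i-a_i)\|^2+\sum_i\xi_i^2+2\Delta+1,
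\qquad \E Z\le\frac73\gamma^2\opt_X+2\E\Delta+1.
\]
By Markov's inequality, $Z\le20\,\E Z$ with probability at least $0.95$. The same
inequality gives $\Pr[\|Gx_i\|^2\ge100n]\le1/(100n)$, so with probability at least
$0.99$ we have $p_i=Gx_i$ for all $i$. Assume these two events and the conclusion of
Lemma~\ref{lem:bisector}. All three hold with probability at least $0.93$.

For each leaf $Q$, let $\phi(Q)$ be a center $c\in C^*$ for which $Gc$ is nearest to
the midpoint of $Q$. Then
\[
\|x_i-\phi(Q(i))\|\le r_i+4(\delta_i+\xi_i).
\]
Indeed, if $\delta_i=\diam Q(i)$, this is Lemma~\ref{lem:bisector} with $q$ the
midpoint of $Q(i)$. If $\delta_i=1$, it holds because the left side is at most $2$.
Square this bound using $(r+b)^2\le(1+\alpha/2)r^2+(3/\alpha)b^2$, sum over $i$, and
apply Lemma~\ref{lem:tree} with $P=GC^*$:
\begin{align*}
\cost_X(\phi)+2\Delta
&\le\Bigl(1+\frac\alpha2\Bigr)\opt_X
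  +\frac{96}{\alpha}\sum_i(\delta_i^2+\xi_i^2)+2\Delta\\
(\text{Lemma~\ref{lem:tree}})\quad
&\le\Bigl(1+\frac\alpha2\Bigr)\opt_X+\frac{96}{\alpha}Z\\
(Z\le20\,\E Z)\quad
&\le\Bigl(1+\frac\alpha2+\frac{4480\gamma^2}{\alpha}\Bigr)\opt_X
  +O(1/\alpha)\cdot(1+\E\Delta).
\end{align*}
Since $4480\gamma^2/\alpha<\alpha/2$, Lemma~\ref{lem:means} completes the proof.
\end{proof}

\subsection{The Guarantee for Local DP}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:main} with the oracle of Lemma~\ref{lem:oracle}. The users
send nothing else, so the protocol has one round and is $\eps$-DP.

Condition on $G$. The set $\cT_t$ is determined by the estimates at levels
$1,\dots,t-1$, so it is independent of those at level $t$. The bound on
$\E\,\eta_Q$ therefore holds for each $Q\in\cT_t$ conditionally on $\cT_t$. Hence
\[
\E\Delta\le T\cdot2^mM\cdot O(T\sqrt{nd}/\eps).
\]
We have $2^mM=(2k)^{O(\alpha^{-2}\log(2/\alpha))}$ and $T=O(\log n+\log m)$, so
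Theorem~\ref{thm:generic} gives the stated error. If $\cA$ is randomized and succeeds
with constant probability, we keep the best of $O(1)$ runs on $Y$. This adds at most
$0.03$ to the failure probability.

The decoder makes at most $T2^mM$ oracle queries and runs $\cA$ on at most $2n$
points. For fixed $\alpha$, this takes time $\poly(n,d,k)$.
\end{proof}

\section{Conclusions and Open Questions}\label{sec:conc}

To approximate $k$-means in one round, it suffices to know the counts and sums of a
small number of groups that some near-optimal clustering keeps intact. A quadtree on
a Gaussian projection supplies such groups. Theorem~\ref{thm:generic} depends on the
privacy model only through $\Delta$, so other summation oracles can be substituted.

Two limitations of the original result remain. First, the exponent of $k$ grows as
$\alpha\to0$, because of the cell count in Lemma~\ref{lem:tree}. Can it be made an
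absolute constant? Second, Lemma~\ref{lem:means} depends on expanding a square, so
the argument does not address the question of \citet{CGKM21} about $k$-median.

\begin{thebibliography}{99}\small

\bibitem[Andersson et~al.(2026)]{AACH26}
J.~D. Andersson, B.~Aryanfard, A.~Chaturvedi, and M.~Henzinger.
Differentially private fully-dynamic $(k,z)$-clustering with near-optimal additive
error. arXiv:2612.43976, 2026.

\bibitem[Bassily et~al.(2020)]{BNST20}
R.~Bassily, K.~Nissim, U.~Stemmer, and A.~Thakurta.
Practical locally private heavy hitters. \emph{JMLR}, 21, 2020.

\bibitem[Chang et~al.(2021)]{CGKM21}
A.~Chang, B.~Ghazi, R.~Kumar, and P.~Manurangsi.
Locally private $k$-means in one round. In \emph{ICML}, 2021. arXiv:2104.09734.

\bibitem[Chaturvedi et~al.(2022)]{CJN22}
A.~Chaturvedi, M.~Jones, and H.~L. Nguyen.
Locally private $k$-means clustering with constant multiplicative approximation and
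near-optimal additive error. In \emph{AAAI}, 2022. arXiv:2105.15007.

\bibitem[Cohen et~al.(2015)]{CEMMP15}
M.~B. Cohen, S.~Elder, C.~Musco, C.~Musco, and M.~Persu.
Dimensionality reduction for $k$-means clustering and low rank approximation.
In \emph{STOC}, 2015.

\bibitem[Duchi et~al.(2013)]{DJW13}
J.~C. Duchi, M.~I. Jordan, and M.~J. Wainwright.
Local privacy and statistical minimax rates. In \emph{FOCS}, 2013.

\bibitem[Dupr\'e~la Tour et~al.(2024)]{DHS24}
M.~Dupr\'e~la Tour, M.~Henzinger, and D.~Saulpic.
Making old things new: A unified algorithm for differentially private clustering.
In \emph{ICML}, 2024. arXiv:2406.11649.

\bibitem[Dwork et~al.(2006)]{DMNS06}
C.~Dwork, F.~McSherry, K.~Nissim, and A.~Smith.
Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.

\bibitem[Ghazi et~al.(2020)]{GKM20}
B.~Ghazi, R.~Kumar, and P.~Manurangsi.
Differentially private clustering: Tight approximation ratios.
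In \emph{NeurIPS}, 2020.

\bibitem[Ghazi et~al.(2023)]{GHK23}
B.~Ghazi, J.~He, K.~Kohlhoff, R.~Kumar, P.~Manurangsi, V.~Navalpakkam, and
N.~Valliappan. Differentially private heatmaps. In \emph{AAAI}, 2023.
arXiv:2211.13454.

\bibitem[Indyk and Naor(2007)]{IN07}
P.~Indyk and A.~Naor.
Nearest-neighbor-preserving embeddings. \emph{ACM Trans. Algorithms}, 3(3), 2007.

\bibitem[Indyk and Price(2011)]{IP11}
P.~Indyk and E.~Price.
$K$-median clustering, model-based compressive sensing, and sparse recovery for
earth mover distance. In \emph{STOC}, 2011.

\bibitem[Kaplan and Stemmer(2018)]{KS18}
H.~Kaplan and U.~Stemmer.
Differentially private $k$-means with constant multiplicative error.
In \emph{NeurIPS}, 2018.

\bibitem[Kleinberg(1997)]{Kleinberg97}
J.~M. Kleinberg.
Two algorithms for nearest-neighbor search in high dimensions. In \emph{STOC}, 1997.

\bibitem[Makarychev et~al.(2019)]{MMR19}
K.~Makarychev, Y.~Makarychev, and I.~Razenshteyn.
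Performance of Johnson--Lindenstrauss transform for $k$-means and $k$-medians
clustering. In \emph{STOC}, 2019.

\bibitem[Nissim and Stemmer(2018)]{NS18}
K.~Nissim and U.~Stemmer.
Clustering algorithms for the centralized and local models. In \emph{ALT}, 2018.

\bibitem[Stemmer(2020)]{Stemmer20}
U.~Stemmer. Locally private $k$-means clustering. In \emph{SODA}, 2020.

\bibitem[Zhang et~al.(1996)]{ZRL96}
T.~Zhang, R.~Ramakrishnan, and M.~Livny.
BIRCH: An efficient data clustering method for very large databases.
In \emph{SIGMOD}, 1996.

\end{thebibliography}

\appendix

\section{Proof of Fact~\ref{fact:gauss}}\label{app:fact}

Recall that $\E e^{\lambda g^2}=(1-2\lambda)^{-1/2}$ for $g\sim N(0,1)$ and
$\lambda<1/2$.

(a) Markov's inequality for $e^{-m\|Gu\|^2/2}$ bounds the probability by
$e^{m/8}2^{-m/2}\le e^{-m/5}$.

(b) We may assume $\sigma>0$. By Jensen's inequality,
\[
\exp\Bigl(\E\max_jZ_j^2/(4\sigma^2)\Bigr)
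\le\sum_j\E\exp\bigl(Z_j^2/(4\sigma^2)\bigr)\le\sqrt2\,k.
\]

(c) The standard Gaussian density is at least $(2\pi e)^{-m/2}$ on the ball of radius
$\sqrt m$ around the origin. That ball therefore has volume at most $(2\pi e)^{m/2}$,
and the claim follows by scaling.\qed

\section{A Summation Oracle in the Local Model}\label{app:oracle}

\begin{proof}[Proof of Lemma~\ref{lem:oracle}]
Each user sends one bit per level, and different levels use independent randomness.
We describe level $t$, naming its cells by the strings in $\{0,1\}^{mt}$.

For each user $i$, the shared randomness contains a standard Gaussian vector
$g_i\in\R^{d+2}$ and a uniform string $\lambda_i\in\{0,1\}^{mt}$, all independent.
Put $\sigma_i(Q)=(-1)^{\ip{\lambda_i}{Q}}$, so that
$\E[\sigma_i(Q)\sigma_i(Q')]$ is $1$ if $Q=Q'$ and $0$ otherwise. Let $Q_i$ be the
cell of level $t$ containing $p_i$, and let
\[
v_i=\bigl(1,\;x_i,\;\sqrt{1-\|x_i\|^2}\bigr)\in\R^{d+2},\qquad
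\theta=\tanh\frac{\eps}{2T}=\Theta(\eps/T).
\]
Using private coins, user $i$ sends $b_i\in\{\pm1\}$ with mean
$\theta\,\sigma_i(Q_i)\sign\ip{g_i}{v_i}$. Whatever the input and the shared
randomness, each value of $b_i$ has probability between $(1-\theta)/2$ and
$(1+\theta)/2$. These bounds have ratio $e^{\eps/T}$, so the $T$ bits together are
$\eps$-DP.

Given a cell $Q$ of level $t$, the oracle returns the first $d+1$ coordinates of
\[
\sum_iU_i,\qquad\text{where}\quad U_i=\frac{\sqrt\pi}{\theta}\,b_i\,\sigma_i(Q)\,g_i.
\]
The component of $g_i$ orthogonal to $v_i$ is centered and independent of
$\ip{g_i}{v_i}$. Since $\|v_i\|=\sqrt2$, it follows that
$\E[g_i\sign\ip{g_i}{v_i}]=\sqrt{2/\pi}\,v_i/\|v_i\|=v_i/\sqrt\pi$. Thus $\E U_i$
equals $v_i$ if $Q_i=Q$ and $0$ otherwise, and the estimate has mean $(n_Q,s_Q)$. The
$U_i$ are independent, so
\[
(\E\,\eta_Q)^2\le\E\,\eta_Q^2\le\sum_i\E\|U_i\|^2=\frac{\pi n(d+2)}{\theta^2}
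=O(T^2nd/\eps^2).
\]
Once $p_i$ is known, each bit takes $O(d+mT)$ operations to compute, and a query
takes $O(n(d+mT))$.
\end{proof}

\end{document}
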